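\documentclass[twocolumn,prl]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Order of the polaron-molecule transition: level crossing and quantum criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the polaron-molecule transition in an $N$-component Fermi sea in two limits where particle-hole excitations can be kept to all orders, at resonant coupling and for any mass ratio. When $N$ and the number $D$ of recoil directions are both large, the problem reduces to closed equations that contain mass-gap theory as the case $N/D=0$. We prove from these equations that the transition is first order for all $N/D<1.217$. In two and three dimensions at large $N$, the transition is instead continuous. It is governed by a fixed point at which the orthogonality catastrophe survives recoil. The effective mass diverges with exponent $0.719N$ (2D) or $0.541N$ (3D), and the residue vanishes as a power law. Selection rules between polaron and molecule therefore do not fix the order of their transition, which is decided by the friction exerted on the impurity.
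\end{abstract}
\maketitle

{\it Introduction.} An impurity attracted to a Fermi sea forms a polaron at weak coupling and binds into a dressed molecule at strong coupling \cite{Chevy,PS,Punk}. The conversion has been observed in ultracold gases \cite{Schirotzek,Ness}, and most theories find it to be a first-order transition. Cui explained this as a crossing between states of total momentum $0$ and $k_F$, which the interaction cannot mix \cite{Cui}. That calculation kept one particle-hole pair and was later extended to two \cite{Peng}. Further support comes from decay rates \cite{Bruun}, from the mean-field mass-gap theory \cite{Chen}, and from tensor-network simulations in 2D \cite{MPO}. A discontinuous transition has also been proposed for a two-component sea \cite{Alhyder}.

The momentum argument, however, does not survive the removal of the truncation. Particle-hole pairs carry momentum at no energy cost, so the exact spectrum reaches the ground-state energy at every momentum \cite{Parish}. One then needs to know whether polaron and molecule are still quasi-particles at the transition, or whether soft pairs proliferate there. For a static impurity they do proliferate \cite{Anderson}. Recoil is expected to remove this orthogonality catastrophe above one dimension \cite{RK95}, although an additional low-energy scale is known to appear near resonance \cite{RK98}. An ansatz with finitely many pairs cannot decide the question, and the need for a controlled theory connecting mobile and static impurities was stressed recently \cite{Ramos}.

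Here we address the question without truncating the number of pairs and without assuming a weak or narrow resonance. We allow the sea to have $N$ components, and call molecule the state that binds one fermion of each. There are three main results:

(1) If the impurity recoils in $D$ directions, the problem is solvable for $N,D\to\infty$ at any ratio $\gamma=N/D$. Mass-gap theory is the case $\gamma=0$.

(2) In this limit the transition is first order, for every mass ratio, whenever
\begin{equation}
\gamma<\gamma_c\equiv\Big[\max_{0<r<1}\pi r^2\cot\frac{\pi r}{2}\Big]^{-1}\simeq1.217. \label{gc}
\end{equation}
Scale-invariant low-energy solutions appear exactly at $\gamma_c$.

(3) In the physical dimensions $d=2,3$ the transition is continuous at large $N$, again for every mass ratio. We obtain its exponents at leading order in $1/N$.

These are saddle-point and renormalization-group results, controlled in the stated limits. Applying (2) to $N=1$ in $d=2,3$ is an extrapolation.

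{\it Model.} An impurity with mass $M$ and position ${\bf x}$ is described by
\begin{equation}
H=\frac{{\bf p}^2}{2M}+\sum_{\sigma=1}^N\Big[\sum_{\bf k}\xi_k c^\dag_{{\bf k}\sigma}c_{{\bf k}\sigma}+U\psi^\dag_\sigma({\bf x})\psi_\sigma({\bf x})\Big]. \label{H}
\end{equation}
Here $\xi_k=k^2/2m-E_F$ and $U<0$. The field $\psi_\sigma$ contains momenta up to a large fixed cutoff $\Lambda$. The case $N=1$, $M=m$, $d=3$ is the contact model of Ref.~\cite{Cui}. We work at zero temperature and fixed $E_F$, with $\hbar=k_F=1$. The density of states per component, including the cutoff, is $\rho(\xi)$, and $\rho_0=\rho(0)$.

The fermions can be integrated out for each imaginary-time path ${\bf x}(\tau)$. The path then has weight
\begin{equation}
e^{-\int d\tau\,M\dot{\bf x}^2/2}\,\det(1+UG_{\bf x})^N, \label{weight}
\end{equation}
where
\begin{equation}
G_{\bf x}(\tau,\tau')=\int d\xi\,\rho\,g_\xi(\tau-\tau')\,j\big(k|{\bf x}(\tau)-{\bf x}(\tau')|\big).
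\end{equation}
The free propagator is $g_\xi(\tau)=\sgn(\tau)\theta(\xi\tau)e^{-\xi\tau}$, and $j(z)$ is the average of $e^{izn_1}$ over unit vectors ${\bf n}$. The determinant is real, so the weight is non-negative for even $N$. Such path integrals, and Gaussian approximations to them, have a long history for heavy particles in Fermi liquids \cite{Sols,RK95,Rosch}.

{\it Solvable limit.} We give ${\bf x}$ and ${\bf n}$ $D$ components while keeping $\rho(\xi)$ and $k(\xi)$ unchanged, so that $D=d$ is the original model. We then send $D,N\to\infty$ at fixed $\gamma$, in analogy with the multichannel Kondo problem \cite{Parcollet}.

In this limit $j(z)\to e^{-z^2/2D}$. The action is of order $D$ and depends on the path only through $B=|{\bf x}(\tau)-{\bf x}(\tau')|^2/2D$, which therefore ceases to fluctuate. As usual we take the saddle point to be invariant under time translations. If $C_\omega$ denotes the propagator of one component of ${\bf x}$, then
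\begin{align}
B(\tau)&=\int\frac{d\omega}{2\pi}(1-\cos\omega\tau)\,C_\omega, \label{B}\\
G(\tau)&=\int d\xi\,\rho(\xi)\,g_\xi(\tau)\,e^{-k^2B(\tau)}. \label{G}
\end{align}
The ground-state energy is $E=D\min_C{\cal E}$, with
\begin{align}
{\cal E}={}&\frac12\int\frac{d\omega}{2\pi}\big[M\omega^2C_\omega-1-\ln(M\omega^2C_\omega)\big]\nonumber\\
&-\gamma\int\frac{d\omega}{2\pi}\,e^{i\omega0^+}\ln(1+UG_\omega) \label{E}
\end{align}
and $G_\omega=\int d\tau\,e^{i\omega\tau}G(\tau)$. The first line is the cost of giving a free path the covariance $C$. The second is the determinant in (\ref{weight}).

We define $F_\omega=1/U+G_\omega$ and the $T$-matrix $T_\omega=1/F_\omega$. Varying (\ref{E}) gives
\begin{align}
C_\omega^{-1}&=M\omega^2+\Pi_\omega,\nonumber\\
\Pi_\omega&=2\gamma\int d\tau\,(1-\cos\omega\tau)\,T(-\tau)\,G_2(\tau), \label{Pi}
\end{align}
where $G_2$ is (\ref{G}) with an extra factor $k^2$ in the integrand.

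At $\gamma=0$ we have $B=|\tau|/2M$. Equation (\ref{G}) then describes free fermions with dispersion $\xi_k+\sgn(\xi_k)k^2/2M$, which is precisely the mass-gap model \cite{Chen}. For $\gamma>0$, $\Pi$ adds the friction of the sea. It slows the growth of $B$ and so works against recoil.

We shall need some positivity properties. By the Lehmann representation, $B$ is a positive mixture of the functions $(1-e^{-\epsilon|\tau|})/\epsilon$. It is thus increasing and concave for $\tau>0$, and $B\le|\tau|/2M$ by the $f$-sum rule. Expanding the exponential shows that $e^{-k^2B}$ is a positive mixture of decaying exponentials. Hence $G$ and $T$ belong to a one-body scattering problem with a non-negative density of states. Both $T(-\tau)$ and $G_2(\tau)$ then have the sign of $\tau$, and the integrand of (\ref{Pi}) is non-negative.

The two phases are distinguished by the sign of $F_0$, the value of $F_\omega$ at $\omega=0$. The polaron has $F_0<0$. The molecule has $F_0>0$, which means that one level per component has moved below the Fermi energy. The even part of $G(\tau)$ is $O(\tau^{-2})$ uniformly in $B$, so $F_0-1/U$ is bounded and continuous in $B$. Weak attraction therefore gives a polaron. States with $\xi>E_F$ contribute at least $\int_{E_F}^\infty d\xi\,\rho/(\xi+k^2/2M)$ to $F_0$. This grows without bound with $\Lambda$ while the other states give a bounded contribution, so strong attraction gives a molecule.

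{\it First-order transition.} The key statement is the following: for $\gamma<\gamma_c$, every minimizer of ${\cal E}$ with $F_0=0$ satisfies
\begin{equation}
I\equiv\int_0^\infty d\tau\,e^{-B(\tau)}<\infty. \label{key}
\end{equation}
The proof makes no scaling ansatz. Suppose that $I=\infty$. Then
\begin{equation}
r\equiv\liminf_{\tau\to\infty}\frac{B(\tau)}{\ln\tau}\le1, \label{r}
\end{equation}
and concavity gives $B/\tau\to0$. We reach a contradiction in four steps.

(i) We first isolate the low-frequency part of (\ref{Pi}). Let
\begin{equation}
h(\omega)=2\rho_0\int_0^\infty d\tau\,e^{-B(\tau)}\frac{\sin\omega\tau}{\tau}.
\end{equation}
This odd function is a positive mixture of the functions $\arctan(\omega/s)$. For $\omega>0$ it is therefore increasing and concave, and obeys
\begin{equation}
\omega^2|h''|\le2h,\qquad h(\omega)\asymp\omega\int_0^{1/\omega}d\tau\,e^{-B}, \label{h}
\end{equation}
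where $\asymp$ means equality up to bounded factors. In particular $h/\omega\to\infty$ as $\omega\to0$.

Expanding (\ref{G}) about $\xi=0$ shows that at long times both $G$ and $G_2$ equal
\begin{equation}
\frac{\rho_0e^{-B}}{\tau}\Big[1+O\Big(\frac{1+B}{|\tau|}\Big)\Big]. \label{tail}
\end{equation}
The error term and the short times change $F_\omega-F_0$ by at most a constant times $\omega+\omega\int_1^{1/\omega}d\tau\,e^{-B}(1+B)/\tau$. This is $o(h)$ by (\ref{h}), so $F_\omega=ih(\omega)[1+o(1)]$. Thus $T$ has no pole at zero energy, ${\cal E}$ is differentiable at the minimizer, and (\ref{Pi}) applies.

Since the integrand of (\ref{Pi}) is non-negative, replacing $G_2$ by the leading term of (\ref{tail}) causes an error $o(\Pi_\omega)+O(\omega^2)$. Rewriting the result as an integral over frequencies $v\omega$, we obtain for the friction $\eta_\omega\equiv\Pi_\omega/\omega$
\begin{align}
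\eta_\omega={}&\frac{\gamma}{\pi}\int_0^\infty dv\,\Big[2-\frac{h(v\omega+\omega)+h(v\omega-\omega)}{h(v\omega)}\Big]\nonumber\\
&+o(1). \label{eta}
\end{align}
The bracket lies in $[0,2]$ by concavity and is $O(v^{-2})$ by (\ref{h}), uniformly in $\omega$. Dominated convergence thus justifies the replacement of $-{\rm Im}\,T$ by $1/h$ made here.

(ii) Next we average over scales. Choose $\tau_n\to\infty$ along which the lower limit (\ref{r}) is attained, and set
\begin{equation}
\langle f\rangle=\lim_{n\to\infty}\frac1{\ln\tau_n}\int_{1/\tau_n}^1\frac{d\omega}{\omega}f(\omega).
\end{equation}
For bounded $f$ this average is invariant under a rescaling of $\omega$. After passing to a subsequence, $R(y)=\langle h(y\omega)/h(\omega)\rangle$ exists for all $y>0$, because the ratios are concave in $y$ and at most $\max(1,y)$.

Equation (\ref{h}) gives $h(1/\tau_n)=\tau_n^{-r+o(1)}$. The lower bound uses the monotonicity of $B$, and the upper bound uses $B\ge(r-\epsilon)\ln\tau-{\rm const}$. The average of $\ln h(y\omega)-\ln h(\omega)$ therefore telescopes to $r\ln y$, and Jensen's inequality yields
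\begin{equation}
R(y)\ge y^r. \label{Jensen}
\end{equation}

(iii) We now bound the friction from above. The average of (\ref{eta}) is
\begin{align}
\langle\eta\rangle=\frac{\gamma}{\pi}\int_0^\infty dv\,\big[&2-R(1+1/v)\nonumber\\
&-\sgn(v-1)R(|1-1/v|)\big].
\end{align}
For $R=y^r$ this is a sum of Beta integrals, equal to $\gamma r(\cot\pi r+\csc\pi r)=\gamma r\cot(\pi r/2)$. Subtracting this case, and taking the argument of each $R$ as the integration variable, gives
\begin{align}
\langle\eta\rangle={}&\gamma r\cot\frac{\pi r}{2}-\frac{\gamma}{\pi}\int_0^\infty dy\,[R(y)-y^r]\nonumber\\
&\times\Big[\frac1{(1-y)^2}-\frac1{(1+y)^2}\Big].
\end{align}
The first bracket vanishes quadratically at $y=1$. Both brackets are non-negative, so
\begin{equation}
\langle\eta\rangle\le\gamma r\cot(\pi r/2). \label{upper}
\end{equation}

(iv) Finally, a limited friction forces the impurity to spread. Since $B$ is increasing, it exceeds its mean over $[0,\tau]$. For any $K>1$, Eq.~(\ref{B}) then gives
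\begin{align}
B(\tau)&\ge\frac1\pi\int_0^\infty d\omega\,\Big(1-\frac{\sin\omega\tau}{\omega\tau}\Big)C_\omega\nonumber\\
&\ge\frac{1-1/K}{\pi}\int_{K/\tau}^1\frac{d\omega}{\omega}\,\frac1{M\omega+\eta_\omega}.
\end{align}
The mean of an inverse is at least the inverse of the mean, and $\langle M\omega\rangle=0$. Taking $\tau=\tau_n\to\infty$ and then $K\to\infty$, we find $r\ge1/(\pi\langle\eta\rangle)$. Together with (\ref{upper}) this requires
\begin{equation}
\pi\gamma r^2\cot(\pi r/2)\ge1, \label{cond}
\end{equation}
which is impossible for $\gamma<\gamma_c$. This proves (\ref{key}). The maximum in (\ref{gc}) lies at $\sin\pi r=\pi r/2$, or $r\simeq0.603$.

The order of the transition now follows. Consider a coupling that is a limit both of couplings with polaronic minimizers and of couplings with molecular ones, or one at which a minimizer has $F_0=0$. Such a coupling exists because $F_0$ changes sign between weak and strong attraction. The functions $B$ are concave and locally bounded, so sequences of minimizers have limit points, which are again minimizers. There are two possibilities.

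If no minimizer has $F_0=0$, two distinct minima of ${\cal E}$ with opposite signs of $F_0$ are degenerate. The ground state jumps from one to the other, and the correlation function $B(\tau)$ is discontinuous.

If a minimizer has $F_0=0$, we use (\ref{key}). At long times $|G|$ is bounded by a constant times $e^{-B}/|\tau|+e^{-E_F|\tau|/2}$. Hence $A=\int d\tau\,\tau G(\tau)$ is finite and positive, and $T_\omega\simeq1/(iA\omega)$. This pole is a normalizable level at the Fermi energy, with $U^2|\phi(0)|^2=1/A$ for its wave function $\phi$. Filling it costs no energy but changes $\partial E/\partial(1/U)=-U^2\sum_\sigma\langle\psi_\sigma^\dag\psi_\sigma\rangle$. This derivative is proportional to the contact \cite{Tan}, and it jumps by
\begin{equation}
\Big|\Delta\frac{\partial E}{\partial(1/U)}\Big|\ge\frac NA>0. \label{jump}
\end{equation}

In both cases distinct polaronic and molecular ground states coexist at the transition, which is result (2). The second case applies in the limit $M\gg m$. There one may set $\rho=\rho_0$ and $k=1$ on the recoil scale, so that $F_0=-\pi\rho_0\cot\delta_F$ for every $B$, with $\delta_F$ the static phase shift at $E_F$. The transition then lies at $\delta_F=\pi/2$, and $A=2\rho_0I$.

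The inequalities in (iii) and (iv) are saturated by $B\simeq r\ln\tau$. For $\gamma\ge\gamma_c$, equality in (\ref{cond}) therefore gives self-consistent low-energy solutions with $T_\omega\sim\omega^{-r}$ and no pole. There are two of them, and they merge at $\gamma_c$, as fixed points do for a spin in a bosonic bath \cite{Nahum}. On the lower branch $r\simeq1/2\gamma$ at large $\gamma$. Comparing $F_0$ with $h\sim\omega^r$ gives an energy scale that vanishes continuously, as $|F_0|^{1/r}$. We show next that this critical point also exists in two and three dimensions.

{\it Flow of the phase shifts.} We return to $D=d$ and take $N$ large at fixed $M$ and $\Lambda$. The fermion Hamiltonians at different ${\bf x}$ are unitarily equivalent. By H\"older's inequality for traces, the modulus of the determinant in (\ref{weight}) is then largest for a static path, so we expand around such a path.

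Fluctuations above a fixed small frequency $\omega_0$ have a variance that vanishes as $N\to\infty$. They only shift the Fermi-surface phase shifts slightly from their static values $\delta_0=\delta_F$ and $\delta_{l>0}=0$. Below $\omega_0$ the corrections contain logarithms, which must be summed. We do this by letting the scattering matrix flow, as is done for Coulomb blockade in multichannel conductors \cite{KN,BN,GZ}.

At these frequencies we integrate over $|{\bf k}|$ and label the fermions by their direction ${\bf n}$. In units of $\pi\rho_0$ their propagator for a static impurity is
\begin{equation}
{\cal G}_\omega=(V-i\sgn\omega)^{-1}=\frac{V+i\sgn\omega}{1+V^2}.
\end{equation}
The matrix $V$ has eigenvalues $-\tan\delta_l$, and the scattering matrix is $S=(1-iV)/(1+iV)$. The divergence of $V$ at $\delta_l=\pi/2$ is harmless. It can be avoided by adding a common phase to all channels, which does not affect the impurity.

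A displacement changes $V$ into $e^{-i{\bf n}\cdot{\bf x}}Ve^{i{\bf n}\cdot{\bf x}}$, so $\partial_jV=-i[n_j,V]$, and likewise for $S$. With $X=(1+iV)^{-1}$ we have $dS=-2iX\,dV\,X$. Expanding the determinant to second order, and using $\Pi_0=0$ from translation invariance, gives for each direction $j$
\begin{align}
\Pi_\omega&=-\frac N2\int\frac{d\Omega}{2\pi}\tr\big[({\cal G}_{\Omega+\omega}-{\cal G}_\Omega)\partial_jV\big]^2=\eta|\omega|,\nonumber\\
\eta&=\frac N\pi\tr\Big[\frac{1}{1+V^2}\partial_jV\Big]^2=\frac N{4\pi}\tr(\partial_jS^\dag\partial_jS). \label{friction}
\end{align}
This term dominates over $M\omega^2$. A shell of width $d\ell$ at frequency $\omega_0e^{-\ell}$ therefore carries a variance $\langle x_j^2\rangle=d\ell/\pi\eta$, which is of order $1/N$.

At this order the fermion self-energy consists of two diagrams. One has a single vertex $\partial_j^2V$, and the other has two vertices $\partial_jV$. The part of ${\cal G}$ that is odd in frequency cancels within the shell, leaving
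\begin{equation}
\frac{dV}{d\ell}=\frac1{\pi\eta}\sum_j\Big[\frac12\partial_j^2V-\partial_jV\frac{V}{1+V^2}\partial_jV\Big].
\end{equation}
Using $\partial_jX=-iX\,\partial_jV\,X$ and $XS^\dag X=(1+V^2)^{-1}$, this becomes
\begin{equation}
\frac{dS}{d\ell}=\frac1{2\pi\eta}\sum_j\big[\partial_j^2S-\partial_jS\,S^\dag\partial_jS\big]. \label{Sflow}
\end{equation}
Terms with more fermion fields or with time derivatives are irrelevant at large $N$.

To pass to partial waves, let $g_l$ be their degeneracy. The matrix $\bar S=\sum_jn_jSn_j$ is diagonal, with entries $\sum_{l'=l\pm1}P_{ll'}e^{2i\delta_{l'}}$. In 3D, $P_{l,l+1}=(l+1)/(2l+1)$ and $P_{l,l-1}=l/(2l+1)$. In 2D, $P_{01}=1$ and $P_{l,l\pm1}=1/2$ for $l\ge1$. Expanding the commutators with ${\bf n}^2=1$ reduces the sum in (\ref{Sflow}) to $\bar S-S^2\bar S^\dag$. It also gives $\eta=2NW/\pi d$, with $W$ defined below. Thus
\begin{align}
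\frac{d\delta_l}{d\ell}&=\frac{d}{4NW}\sum_{l'=l\pm1}P_{ll'}\sin2(\delta_{l'}-\delta_l),\nonumber\\
W&=\sum_lg_lP_{l,l+1}\sin^2(\delta_l-\delta_{l+1}). \label{flow}
\end{align}
Recoil makes the phase shifts diffuse among the partial waves, conserving $\sum_lg_l\delta_l$.

{\it Continuous transition.} The bare impurity propagator decays with the running orthogonality exponent $\alpha=N\sum_lg_l(\delta_l/\pi)^2$ \cite{ND}. Its residue therefore obeys $\ln Z\simeq-\int\alpha\,d\ell$. If one $s$-wave fermion of each component is added together with the impurity, $\delta_0$ is replaced by $\delta_0-\pi$ \cite{CN}. This defines the molecular residue.

Suppose that the spread $\Delta=\sup_l\delta_l-\inf_l\delta_l$ is less than $\pi/2$. By (\ref{flow}), the largest phase shift cannot rise and the smallest cannot fall, so the spread does not grow. With $\Delta_l=\delta_l-\delta_{l+1}$, summation by parts gives
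\begin{align}
\frac{d\alpha}{d\ell}&=-\frac{d}{2\pi^2W}\sum_lg_lP_{l,l+1}\,\Delta_l\sin2\Delta_l\nonumber\\
&\le-\frac d{\pi^2}\,\Delta\cot\Delta. \label{alpha}
\end{align}
Hence $\alpha$ falls from $O(N)$ to $O(1)$ at a finite $\ell_*$, which defines an energy $E_*=\omega_0e^{-\ell_*}$. The $1/N$ expansion ends there. By then all phase shifts are small, and we invoke the known weak-scattering result that recoil leaves a finite residue for $d\ge2$ \cite{RK95,Rosch}. So $\delta_F<\pi/2$ gives a polaron. The same argument with $\delta_0-\pi$ shows that $\delta_F>\pi/2$ gives a molecule.

The two phases are separated by the fixed point
\begin{equation}
\delta_0=\frac\pi2,\qquad\delta_{l>0}=0,\qquad\eta=\frac{2N}{\pi d}. \label{FP}
\end{equation}
Both orthogonality exponents stay at $N/4$ there. Both residues vanish, although the impurity has a finite mass.

Small deviations $u_l\propto\exp(\lambda\ell d/2N)$ from (\ref{FP}) obey
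\begin{align}
\lambda u_0&=u_0-u_1,\nonumber\\
\lambda u_1&=-P_{10}(u_0-u_1)+P_{12}(u_2-u_1),\nonumber\\
\lambda u_l&=\sum_{l'}P_{ll'}(u_{l'}-u_l),\qquad l\ge2. \label{lin}
\end{align}
This is a diffusion operator, self-adjoint with weights $g_l$, in which one bond has the reversed sign. It is a rank-one perturbation of a non-positive operator, so at most one eigenvalue is positive.

Let $f_l$ be the decaying solution of the last line of (\ref{lin}), extended to all $l\ge1$, and set $u_l=f_l$ for $l\ge1$. The second line gives $u_0=2f_1-f_0$. The first line then reads
\begin{equation}
(2\lambda-1)f_1=(\lambda-1)f_0. \label{match}
\end{equation}
In 2D, $f_l=z^l$ with $z+1/z=2+2\lambda$ and $z<1$. In 3D, $f_l$ is the Legendre function $Q_l(1+\lambda)$, with $Q_0=\frac12\ln(1+2/\lambda)$ and $Q_1=(1+\lambda)Q_0-1$. We obtain
\begin{align}
&\text{2D:}\quad\lambda=(7+\sqrt{17})/8\simeq1.390,\nonumber\\
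&\text{3D:}\quad\lambda^2\ln(1+2/\lambda)=2\lambda-1,\quad\lambda\simeq1.232.
\end{align}

There is thus exactly one relevant direction compatible with rotational and SU($N$) symmetry. The fixed point is reached by tuning $U$ alone, and the small corrections from above $\omega_0$ only shift the critical value $U_c$. With $t=1/U-1/U_c$, the flow leaves the fixed point at $\ell\simeq(2N/\lambda d)\ln(1/|t|)$. By (\ref{alpha}), the remaining part of $\ell_*$ stays bounded as $t\to0$.

The singular part of the energy scales as $E_*$. Since ${\bf x}$ is not rescaled in the flow, the effective mass $m^*$ scales as $1/E_*$. On both sides of the transition,
\begin{equation}
E_{\rm sing}\sim|t|^\nu,\quad m^*\sim|t|^{-\nu},\quad Z\sim|t|^{\nu N/4}. \label{exponents}
\end{equation}
Here $\sim$ denotes equality of exponents, $Z$ is the residue of the stable quasi-particle, and at leading order
\begin{equation}
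\nu=\frac{2N}{\lambda d}\simeq\begin{cases}0.719N&\text{(2D)},\\0.541N&\text{(3D)}.\end{cases} \label{nu}
\end{equation}
As $\nu>1$, the contact is continuous and the residue vanishes without a jump. This is result (3).

Two limits provide checks on (\ref{nu}). For large $d$ one has $P_{10}=1/d$, so $f_1/f_0\to0$ and (\ref{match}) gives $\lambda\to1$. Then $\nu=2\gamma$, which equals the exponent $1/r$ found independently in the solvable limit. For $d=1$ there are only two channels, and (\ref{lin}) gives $\lambda=2$, or $\nu=N$. In bosonization, tunneling through a mobile wall shifts one of $N$ fields while their common mode is free. The tunneling operator has dimension $1-1/N$, which again gives $\nu=N$.

Similar fixed points exist for a single component if the interaction has a long enough range. In 3D, take $\delta_l=\pi/2$ for $l\le L$ and $\delta_l=0$ otherwise. This solves (\ref{flow}) with $W=L+1$, so $1/L$ controls the expansion even at $N=1$. For large $L$ all weights near the step tend to $1/2$. The unstable mode is odd about the step and decays by a factor $z$ per partial wave, with $\lambda=(1+z)/2=(1-z)^2/2z$. Hence $\lambda=2/3$ and $\nu=2NW/3\lambda\simeq NL$. The two phases differ by $N(L+1)^2$ bound fermions.

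{\it Discussion and outlook.} For odd $N$ the polaron and the molecule have opposite statistics. Their transition is nevertheless continuous at large $N$, because neither quasi-particle survives up to the transition point. A selection rule implies a level crossing only when combined with a bound such as (\ref{key}), which states that recoil wins over friction.

Setting $D=d$ places the usual contact problem at $\gamma=1/3$ in 3D and $\gamma=1/2$ in 2D. Both values are well below $\gamma_c$, which supports the conclusion of Ref.~\cite{Cui} with all particle-hole orders included. A two-component sea is also below $\gamma_c$, consistent with Ref.~\cite{Alhyder}. The same estimate allows a continuous transition for $N\ge4$ in 3D and $N\ge3$ in 2D. Seas of $^{173}$Yb ($N=6$) and $^{87}$Sr ($N=10$) are therefore natural candidates. Their signature would be a threshold singularity without a quasi-particle peak, together with a friction that stays finite at low temperature.

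Two questions remain open. We have not computed $1/D$ corrections, so these thresholds in $N$ are estimates, and the order at $N=1$ in $d=2,3$ is not proved here. Also, $\gamma\ge\gamma_c$ is only a necessary condition for criticality, and a level crossing could still preempt the critical point just above $\gamma_c$. Since the weight (\ref{weight}) is non-negative for even $N$, the actual threshold could be located by path-integral Monte Carlo without a sign problem.

\end{document}
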